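\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pic}[1]{\operatorname{Pic}(#1)}
\newcommand{\discr}[1]{\operatorname{discr}(#1)}

\begin{document}

\title[Conics on Heisenberg invariant quartics]{Conics on Heisenberg
invariant quartics by smoothing a Kummer surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Eklund's theorem on the very general
Heisenberg invariant quartic surface in $\PP^3$: its Picard lattice
has rank 16 and discriminant $-2^9$, and is generated by the conics on
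the surface, of which there are exactly 320. The lattice and the
conics are both read off from the nodes and tropes of one explicit
Kummer quartic. No machine computation is needed.
\end{abstract}

\maketitle

\section{Introduction}
Let $K \subset \PP^3$ be a Kummer quartic, that is a complex quartic
surface with 16 nodes. Sixteen planes, called tropes, touch $K$ along
conics, and each of them passes through six nodes \cite{Hud}. In
suitable coordinates the equation of $K$ is fixed by the substitutions
\begin{align*}
\sigma_1&:(x,y,z,w) \mapsto (z,w,x,y), &
\tau_1&:(x,y,z,w) \mapsto (x,y,-z,-w), \\
\sigma_2&:(x,y,z,w) \mapsto (y,x,w,z), &
\tau_2&:(x,y,z,w) \mapsto (x,-y,z,-w),
\end{align*}
which generate a group $H \cong (\ZZ/2\ZZ)^4$ of projective
transformations. A surface defined by any quartic form fixed by these
substitutions is called a \emph{Heisenberg invariant quartic}, or an
\emph{invariant quartic} for short. Eklund \cite{Ek} proved that a
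very general invariant quartic $X$ has Picard number 16, that it
contains exactly 320 conics, and that these generate $\pic{X}$. He
also determined the lattice $\pic{X}$. It has discriminant $-2^9$ and
contains $\ZZ h \oplus \Omega_H$ with index 2, where $h$ is the
hyperplane class and $\Omega_H$ is the orthogonal complement of the
$H$-invariant part of $H^2(X,\ZZ)$. Our purpose is to give a short
proof of all of these statements.

In \cite{Ek} the conics are constructed by means of the Segre cubic.
They are counted, and their intersections computed, by specializing to
the quartics with 32 lines of Barth and Nieto \cite{BN}. The
discriminant is deduced from that of $\Omega_H$, computed in
\cite{GS1}, and from a theorem on the degrees of curves on a general
Kummer quartic. Generation then follows from a computer search for 16
conics with the right Gram determinant. Bouyer \cite{Bo} gave a second
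proof of the statements on the rank and on generation, working in
Magma with explicit equations for the conics.

We use none of these results. Instead we smooth the nodes of a single
Kummer quartic inside the family. This identifies $H^2(X,\ZZ)$,
together with $h$ and the action of $H$, with the cohomology of the
resolved Kummer surface. The exceptional classes $E_g$ are permuted by
$H$ while the holomorphic 2-form is fixed, so their differences stay
algebraic on $X$. A trope has class $\frac12(h-E_{g_1}-\dots-E_{g_6})$,
and reversing three of the six signs gives the class of a conic on
$X$. This accounts for the number
$$320=16\cdot\binom{6}{3}.$$

Several ingredients have appeared before. Garbagnati and Sarti
\cite{GS2} use Kummer surfaces to describe the possible Picard
lattices of rank 16 of K3 surfaces with a symplectic action of
$(\ZZ/2\ZZ)^4$. Classes of exactly the above shape occur in
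Degtyarev's description \cite[\S 2]{De} of 320 of the 352 conics on
the smooth Kummer quartics of Barth and Bauer \cite{BB}; there the
$E_g$ are themselves conics and the Picard number is 17. The proof of
Proposition~\ref{prop:lattice} adapts Nikulin's argument on even sets
of nodes \cite{Ni}, and the simultaneous resolution is Atiyah's
\cite{At}. Our contribution is to carry the polarization and the group
through the smoothing, so that the whole theorem follows from the
incidences of nodes and tropes. Neither discriminant forms, the global
Torelli theorem, nor the classification of symplectic group actions is
required.

Section~\ref{sec:family} introduces the group and the Kummer quartic.
Section~\ref{sec:K3} lists the standard facts that we quote and
carries out the smoothing. We find the Picard number in
Section~\ref{sec:number}, count the conics in
Section~\ref{sec:conics}, and treat the discriminant and generation in
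Section~\ref{sec:group}.

\section{The family of invariant quartics} \label{sec:family}

\subsection{The Heisenberg group} \label{sec:H}
The matrices $\sigma_1,\sigma_2,\tau_1,\tau_2$ are orthogonal
involutions of determinant 1. They commute, except that $\sigma_1$
anticommutes with $\tau_1$ and $\sigma_2$ with $\tau_2$. The group $H$
is the group they generate, modulo $\pm1$. We identify it with
$\FF_2^4$ by writing
$g=\pm\sigma_1^{i_1}\sigma_2^{i_2}\tau_1^{j_1}\tau_2^{j_2}$, and use
additive notation in $H$. The square of the matrix $g$ is
$(-1)^{q(g)}$, where
$$q(g)=i_1j_1+i_2j_2 \in \FF_2.$$
Thus the six elements of $S=\{g:q(g)=1\}$ are skew-symmetric matrices.
The bilinear form $\langle g,k\rangle=q(g+k)+q(g)+q(k)$ is
non-degenerate.

It is classical to picture $H$ as a $4\times4$ array, with rows
indexed by $(i_1,j_1)$ and columns by $(i_2,j_2)$. Each of the 16
translates $S+k$ consists of a row and a column with their common cell
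removed, and we call it a \emph{cross}. Visibly, any two cells lie on
a common cross. The characteristic function of $S+k$ is
$q_k(g)=q(g+k)$.

A function $H\to\FF_2$ is \emph{affine} if it is a linear form plus a
constant. There are 32 of these, so the additive group
$$\Gamma=\{(a,f)\in\FF_2\times\FF_2^H : f+aq \text{ is affine}\}$$
has order $2^6$.

\begin{lemma} \label{lem:code}
\leavevmode
\begin{enumerate}
\item The elements of $\Gamma$ with $a=1$ are the pairs $(1,q_k)$ and
$(1,1+q_k)$, $k\in H$.
\item The pairs $(1,q_k)$ generate $\Gamma$.
\item Every function $f:H\to\FF_2$ differs from some affine function
at fewer than 8 points.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $q_k=q+\langle\,\cdot\,,k\rangle+q(k)$, and
$\langle\,\cdot\,,k\rangle$ runs through all linear forms. This gives
(1). If $\langle k,l\rangle=1$ then $q_0+q_k+q_l+q_{k+l}=1$. So the
group generated by the $(1,q_k)$ contains $(0,1)$, hence the whole
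coset $a=1$, and (2) follows. For (3), summing over all linear forms
$\ell$ gives
$$\sum_\ell\sum_g(-1)^{f(g)+\ell(g)}=16(-1)^{f(0)}\neq0.$$
Hence some $f+\ell$ takes the values 0 and 1 unequally often, and
either $\ell$ or $\ell+1$ is as required.
\end{proof}

\subsection{The family of surfaces}
A quartic monomial is fixed by $\tau_1$ and $\tau_2$ exactly when its
four exponents have the same parity. The invariant quartic forms
therefore have a basis consisting of the Fermat form
$\Phi=x^4+y^4+z^4+w^4$ and
\begin{equation} \label{eq:basis}
x^2y^2+z^2w^2,\quad x^2z^2+y^2w^2,\quad x^2w^2+y^2z^2,\quad xyzw.
\end{equation}
The smooth invariant quartics are parameterized by a Zariski open set
$U\subset\PP^4$, which is connected and contains $\Phi$. \emph{Very
general} means outside a countable union of proper Zariski closed
subsets.

\subsection{A Kummer surface in the family} \label{sec:kummer}
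Put $s=x^2+y^2+z^2+w^2$ and $G=3\Phi-s^2$. From now on $K$ is the
invariant quartic $G=0$, which is the Cefal\`u quartic of \cite{Ca}.
For this surface the classical properties that we need can be checked
directly. Let $p=(0,1,1,1)$.

\begin{lemma} \label{lem:kummer}
The singular points of $K$ are 16 distinct ordinary nodes $gp$,
$g\in H$. The plane $y+z+w=0$ cuts out twice a smooth conic on $K$,
and it contains $gp$ if and only if $g\in S$.
\end{lemma}
\begin{proof}
We have $\partial G/\partial x=4x(3x^2-s)$, and likewise in the other
variables. So a point is singular exactly when each of its non-zero
coordinates has square $s/3$. This gives the 16 points with one
coordinate 0 and the others $\pm1$. They form one orbit, since the
$\sigma_i$ move the zero and the $\tau_i$ adjust the signs. The
Hessian matrix of $G$ at $p$ is the block sum of $(-12)$ and
$24I-8J$, where $J$ is the $3\times3$ matrix of ones. It has rank 3,
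so $p$ is an ordinary node.

On the plane $y+z+w=0$ we have $2(y^4+z^4+w^4)=(y^2+z^2+w^2)^2$, and
hence
$$2G=(2x^2-y^2-z^2-w^2)^2.$$
The quadratic form in brackets is non-degenerate on the plane. The
nodes on the plane are the six points obtained from $(1,1,-1,0)$ by
permuting the last three coordinates. For $g\in S$ skew-symmetry gives
$p^tgp=0$, which says that $gp$ is on the plane. This accounts for all
six.
\end{proof}

Let $\tilde K\to K$ be the blow-up of the nodes and put
$L=H^2(\tilde K,\ZZ)$. Let $h\in L$ be the pull-back of the hyperplane
class and $E_g$ the exceptional curve over $gp$. These 17 classes are
pairwise orthogonal, with $h^2=4$ and $E_g^2=-2$. An element $k\in H$
fixes $h$ and sends $E_g$ to $E_{g+k}$.

The conic of Lemma~\ref{lem:kummer} is smooth, so its strict transform
$T$ has $T\cdot E_g=1$ for $g\in S$. Pulling back the plane gives
$h=2T+\sum_{g\in S}n_gE_g$, and intersecting with $E_g$ shows that
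$n_g=1$. Translating by $H$, we conclude that
\begin{equation} \label{eq:trope}
T_k=\frac12\Big(h-\sum_{g\in S+k}E_g\Big)\in L
\qquad\text{for all } k\in H.
\end{equation}

\section{K3 surfaces, periods and markings} \label{sec:K3}
We quote four standard facts. In the first three, $X=\{F=0\}$ is any
smooth quartic in $\PP^3$. For (a) and (b) see \cite[Chapters 1 and
2]{Huy}, for (c) see \cite[Chapter 6]{Vo}, and for (d) see
\cite[\S 3]{MP}.
\begin{itemize}
\item[(a)] The lattice $H^2(X,\ZZ)$ is even, unimodular and of rank
22. The space $H^{2,0}(X)$ is spanned by the residue $\omega_F$ of
$\eta/F$, where $\eta$ is the contraction of
$dx\wedge dy\wedge dz\wedge dw$ with the Euler vector field. One has
$\omega_F^2=0$ and $\pic{X}=H^2(X,\ZZ)\cap\omega_F^\perp$.
\item[(b)] (Riemann--Roch and adjunction.) If $D\in\pic{X}$ and
$D^2=-2$, then $D$ or $-D$ is effective. In particular $D$ has
non-zero degree. A smooth conic on $X$ has square $-2$.
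\item[(c)] (Griffiths.) Let $P$ be a quartic form, and identify the
cohomology groups of the surfaces $F+tP=0$ for small $t$ by parallel
transport. If $P$ is not in the ideal generated by the partial
derivatives of $F$, then the map
$t\mapsto[\omega_{F+tP}]\in\PP(H^2(X,\CC))$ has non-zero derivative at
$t=0$.
\item[(d)] In a smooth projective family over an irreducible complex
variety, a very general fiber has the smallest Picard number among all
fibers.
\end{itemize}

\begin{proposition} \label{prop:marking}
For every smooth invariant quartic $X$ there is an $H$-equivariant
isometry $L\cong H^2(X,\ZZ)$ which takes $h$ to the hyperplane class.
\end{proposition}
\begin{proof}
Let $Y=\{G+t^2\Phi=0\}\subset\PP^3\times\Delta$, where $\Delta$ is a
small disc with coordinate $t$. The pencil spanned by $G$ and $\Phi$
has only finitely many singular members, so we may assume that the
fibers with $t\neq0$ are smooth. Since $\Phi(p)\neq0$, the Morse lemma
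gives local coordinates at $p$ in which $G/\Phi=uv-r^2$. Near $(p,0)$
the threefold $Y$ is then
$$uv=(r-t)(r+t).$$
In this neighborhood blow up the plane $u=r-t=0$, which changes
nothing away from $(p,0)$. The result is covered by two smooth charts,
with coordinates $(u,\alpha,t)$ and $(v,\alpha^{-1},t)$, where
$\alpha=(r-t)/u=v/(r+t)$. So $t$ becomes a submersion, and its zero
fiber is the blow-up of the cone $uv=r^2$ at the vertex.

As $H$ permutes the nodes simply transitively, we can transport this
modification to the other 15 nodes by $H$. We get a proper submersion
$\tilde Y\to\Delta$ with central fiber $\tilde K$, a fiberwise action
of $H$, and a map to $\PP^3$. Parallel transport in such a family
preserves the intersection form, the action of $H$ and the hyperplane
class. Transport first from $\tilde K$ to a fiber with $t\neq0$, and
then along a path in $U$ to $X$.
\end{proof}

We call such an isometry a \emph{marking}. For each smooth invariant
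quartic we choose one and write $L=H^2(X,\ZZ)$.

\section{The Picard number} \label{sec:number}
For $a\in\QQ$ and $m=(m_g)\in\QQ^H$ put
$$[a;m]=\frac12\Big(ah+\sum_{g\in H}m_gE_g\Big)\in L\otimes\QQ.$$
This class has degree $[a;m]\cdot h=2a$, and
\begin{equation} \label{eq:form}
[a;m]\cdot[a';m']=aa'-\frac12\sum_g m_gm'_g.
\end{equation}
Define
$$M=L\cap\Big\{[a;m]:\sum_g m_g=0\Big\}.$$
It is a primitive sublattice of $L$, of rank 16 and signature
$(1,15)$.

\begin{lemma} \label{lem:algebraic}
For every smooth invariant quartic $X=\{F=0\}$, the class $\omega_F$
is fixed by $H$, and $M\subseteq\pic{X}$.
\end{lemma}
\begin{proof}
The matrices $\sigma_i,\tau_i$ fix $F$ and have determinant 1, so they
fix $\omega_F$. Hence $\omega_F\cdot E_g$ does not depend on $g$.
Since also $\omega_F\cdot h=0$, the class $\omega_F$ is orthogonal to
$M$, and (a) applies.
\end{proof}

For the reverse inclusion we count moduli. As in \cite{Ek}, this is
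done at the Fermat quartic.

\begin{theorem} \label{thm:number}
If $X$ is a very general invariant quartic, then $\pic{X}=M$. In
particular $X$ has Picard number 16. Moreover, $H$ acts trivially on
$M^\perp$.
\end{theorem}
\begin{proof}
Extend the marking of the Fermat quartic over a small ball
$B\subset U$ by parallel transport. By Lemma~\ref{lem:algebraic} the
period map $F\mapsto[\omega_F]$ sends $B$ to the smooth 4-dimensional
quadric
$$Q=\{\omega^2=0\}\subset\PP(M^\perp\otimes\CC)\cong\PP^5.$$
No non-zero linear combination of the forms \eqref{eq:basis} lies in
the ideal $(x^3,y^3,z^3,w^3)$. By (c) the period map is an immersion
at $\Phi$, so its image contains a non-empty open subset of $Q$. It
follows that the invariant vectors $\omega_F$, $F\in B$, span
$M^\perp\otimes\CC$. This proves the last claim.

It also follows that a class $D\in L$ orthogonal to all these
$\omega_F$ lies in $M^{\perp\perp}=M$. Thus for each of the countably
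many $D\in L\setminus M$, the equation $D\cdot\omega_F=0$ defines a
proper analytic subset of $B$. A surface outside all of these has
Picard group $M$. By (d), a very general $X$ has Picard number at most
16. Since $\pic{X}$ contains the primitive sublattice $M$ of rank 16,
the two are equal.
\end{proof}

\section{Divisor classes and conics} \label{sec:conics}
We now show that the tropes are the only source of denominators in
$M$.

\begin{proposition} \label{prop:lattice}
A class $[a;m]$ lies in $L$ if and only if $a$ and all $m_g$ are
integers and the reduction of $(a,m)$ modulo 2 lies in $\Gamma$.
\end{proposition}
\begin{proof}
The trope $T_k$ of \eqref{eq:trope} has reduction $(1,q_k)$. So if
$(a,m)$ is integral with reduction in $\Gamma$, then by
Lemma~\ref{lem:code}(2) we can subtract tropes from $[a;m]$ until all
entries are even. What remains is an integral combination of $h$ and
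the $E_g$. Hence $[a;m]\in L$.

Conversely, let $D=[a;m]\in L$. Then $m_g=-D\cdot E_g$ is an integer.
So is $2a^2=2D^2+\sum m_g^2$, and therefore so is the rational number
$a$. By Lemma~\ref{lem:code}(3), applied to $m+aq$, there is a set
$Z\subset H$ with $|Z|<8$ such that $(a,m+1_Z)$ has reduction in
$\Gamma$, where $1_Z$ is the characteristic function. By the first
part,
$$\frac12\sum_{g\in Z}E_g=[a;m+1_Z]-D\in L.$$
This class has square $-|Z|/2$ and $L$ is even, so $|Z|$ is 0 or 4. If
$Z=\{g_1,g_2,g_3,g_4\}$, then
$\frac12(E_{g_1}+E_{g_2}-E_{g_3}-E_{g_4})$ belongs to $M$. By
Lemma~\ref{lem:algebraic} it is a divisor class on the Fermat quartic.
It has square $-2$ and degree 0, which contradicts (b). Hence $Z$ is
empty.
\end{proof}

\begin{theorem} \label{thm:conics}
A very general invariant quartic contains no curve of odd degree, and
it contains exactly 320 conics, all of them smooth. Their classes are
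\begin{equation} \label{eq:conics}
\frac12\Big(h+\sum_{g\in S+k}\pm E_g\Big),\qquad k\in H,
\end{equation}
with three plus signs and three minus signs. Every invariant quartic
in a dense Zariski open subset of $U$ contains at least 320 smooth
conics.
\end{theorem}
\begin{proof}
By \eqref{eq:form}, a class $[a;m]\in M$ has degree 2 and square $-2$
exactly when $a=1$ and $\sum m_g^2=6$. By
Proposition~\ref{prop:lattice} and Lemma~\ref{lem:code}(1), a class
$[1;m]$ lies in $L$ exactly when $m$ is integral and its odd entries
occupy either the 6 cells of a cross or the 10 cells outside a cross.
So the equation $\sum m_g^2=6$ says that $m$ is $\pm1$ on a cross and
0 elsewhere, and $\sum m_g=0$ says that three of the signs are
positive. Thus the classes of degree 2 and square $-2$ in $M$ are the
$16\cdot20=320$ classes \eqref{eq:conics}.

By Lemma~\ref{lem:algebraic} and (b), these classes are effective on
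every smooth invariant quartic $X$. If $X$ contains no line, an
effective divisor of degree 2 is reduced and irreducible, hence a
smooth conic. Having negative square, it is the only effective divisor
in its class.

For very general $X$ we have $\pic{X}=M$. All degrees $2a$ are then
even, so there are no lines, and by (b) every conic has one of the
classes \eqref{eq:conics}. Finally, containing a line is a Zariski
closed condition on $U$, and we have just seen that it does not hold
everywhere. This gives the last claim.
\end{proof}

The full intersection matrix of the 320 conics is given by
\eqref{eq:form} and \eqref{eq:conics}.

\section{The Picard group} \label{sec:group}
It remains to compare $M$ with the sublattice $\ZZ h\oplus R$, where
$R$ is spanned by the differences $E_g-E_{g'}$. Recall that
$\Omega_H=(L^H)^\perp$.

\begin{theorem} \label{thm:group}
Let $X$ be a very general invariant quartic. Then
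$$\pic{X}=\Big\{[a;m]: a\in\ZZ,\ m\in\ZZ^H,\ \sum_g m_g=0,\
m+aq \text{ is affine modulo } 2\Big\},$$
with the bilinear form \eqref{eq:form}. Furthermore,
\begin{enumerate}
\item $\pic{X}^H=\ZZ h$,
\item $\Omega_H$ is the sublattice $a=0$, and $\ZZ h\oplus\Omega_H$
has index 2 in $\pic{X}$,
\item $\discr{\pic{X}}=-2^9$.
\end{enumerate}
\end{theorem}
\begin{proof}
The description of $\pic{X}$ combines Theorem~\ref{thm:number} and
Proposition~\ref{prop:lattice}.

If $[a;m]\in M$ is invariant, then $m$ is constant with sum 0, so
$m=0$. As $q$ is not affine, $a$ is even. This proves (1). Since $H$
acts trivially on $M^\perp$, it follows that $L^H\otimes\QQ$ is
spanned by $h$ and $M^\perp$. Hence $\Omega_H=M\cap h^\perp$, and
$\ZZ h\oplus\Omega_H$ is the subgroup of $M$ on which $a$ is even. A
conic has $a=1$, so (2) follows.

Reduction of $(a,m)$ modulo 2 is a homomorphism $M\to\Gamma$ with
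kernel $\ZZ h\oplus R$. It sends the conics \eqref{eq:conics} to the
generators $(1,q_k)$, so
\begin{equation} \label{eq:quotient}
M/(\ZZ h\oplus R)\cong\Gamma.
\end{equation}
The lattice $R$ is the root lattice $A_{15}$, of discriminant 16, with
its form multiplied by $-2$. Therefore
\[
\discr{M}=\frac{4\cdot(-2)^{15}\cdot16}{|\Gamma|^2}=-2^9. \qedhere
\]
\end{proof}

\begin{corollary} \label{cor:generate}
The 320 conics on a very general invariant quartic $X$ generate
$\pic{X}$.
\end{corollary}
\begin{proof}
We have just seen that they generate the quotient \eqref{eq:quotient}.
Two conics on the same cross with opposite signs add up to $h$. Given
$g\neq g'$, choose a cross through both, and a conic on it with sign
$+$ at $g$ and sign $-$ at $g'$. Exchanging these two signs gives a
second conic, and the difference of the two is $E_g-E_{g'}$. So the
span of the conics also contains $\ZZ h\oplus R$.
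\end{proof}

This completes the proof of Eklund's theorem. We close by relating our
model of $\pic{X}$ to the two descriptions of it in \cite{Ek}.

\begin{remark}
The Barnes--Wall lattice $\Lambda_{16}$ consists of the vectors
$m/\sqrt2$ with $m\in\ZZ^H$ affine modulo 2 and
$\sum m_g\equiv0\pmod4$, see \cite[Chapter 5]{CS}. By
Theorem~\ref{thm:group}, $-\Omega_H$ is its section $\sum m_g=0$ and
has discriminant $2^9$. This agrees with the identification of
$-\Omega_H$ with the laminated lattice $\Lambda_{15}$ in \cite{GS1},
which is an input to the proof in \cite{Ek}.
\end{remark}

\begin{remark}
A basis of 16 conics can also be found by hand. Number the rows and
columns of the array from 1 to 4. The crosses centered at $(1,1)$,
$(1,2)$, $(2,1)$, $(3,1)$, $(1,3)$, $(1,4)$ cover in turn
$6,4,2,2,1,1$ new cells. Number the cells of the first cross from 1 to
6, and take the conics on it with plus signs at $123$, $124$, $134$,
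$234$, $125$, $126$. On the other crosses take conics with the
following signs on the new cells, choosing the remaining signs so that
the sum is 0:
\begin{center}
\begin{tabular}{ll}
second cross: & $({+}{+}{-}{-})$, $({-}{+}{-}{-})$, $({+}{-}{-}{-})$,
$({+}{+}{+}{-})$, \\
third and fourth: & $({+}{+})$, $({+}{-})$, \\
fifth and sixth: & $({+})$.
\end{tabular}
\end{center}
Use as coordinates $a$ and all $m_g$ except the one at cell 6. The
matrix of the 16 conics is block triangular, and up to sign its
diagonal blocks have determinants $2^5,2^3,2,2,1,1$. So the conics
span a subgroup of index $2^{10}$ in $\ZZ^{16}$. By
\eqref{eq:quotient}, $M$ also has index $2^{16}/|\Gamma|=2^{10}$, and
hence they form a basis of $M$.
\end{remark}

\end{document}
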